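\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\x}{\mathbf x}
\newcommand{\Ut}{\widetilde U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\mathrm{tm}}
\newcommand{\KL}{\mathrm{KL}}

\title{Minimax recovery of structured signals from non-linear and heavy-tailed measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax error of signal recovery in the single index model with an unknown link function and spherically symmetric, heavy-tailed measurements. The upper and lower bounds agree up to absolute constants for every constraint set that is star-shaped about the origin, every moment exponent $p>1$, and all sample sizes, confidence levels and contamination levels. For sparse vectors and low-rank matrices without contamination, truncation followed by projection attains the optimal error. This sharpens a theorem of Goldstein, Minsker and Wei, which requires $p>2$, and shows that their bound fails at $p=2$ for every estimator. We also show that the direction of a sparse or low-rank signal can be recovered at the same rate from elliptical measurements whose scatter matrix is unknown and arbitrary.
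\end{abstract}

\section{Introduction.}

Suppose that a response $y\in\R$ and a measurement vector $\x\in\R^d$ are related by the single index model
\begin{equation}\label{model}
y=f(\ip{\x}{\theta_*},\delta),
\end{equation}
in which the link $f$ is an unknown measurable function and the noise $\delta$ is independent of $\x$. We observe $m$ independent copies of $(\x,y)$. If $\x$ is spherically symmetric and $\theta_*$ is a unit vector, then $\E y\x=\eta\theta_*$ for a scalar $\eta$ \cite{Br,LD}. The problem is to estimate $\eta\theta_*$, given that it lies in a known set $\Theta$, such as a set of sparse vectors or of low-rank matrices.

Let $\omega_0$ be the Gaussian mean width of the spherical part of the descent cone of $\Theta$ at $\eta\theta_*$. For Gaussian measurements, error bounds of order $\omega_0/\sqrt m$ are due to Plan, Vershynin and Yudovina \cite{PV,PVY}. Goldstein, Minsker and Wei \cite[Theorem 3.1]{GMW} extended them to heavy tails. Write $|\cdot|$ for the Euclidean norm, put $q=|\x|y/\sqrt d$, and assume that $\phi=\E|q|^p<\infty$ for some $p>2$. They proved that a truncated estimator satisfies
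\begin{equation}\label{gmw}
\Pb\Big(|\widehat\theta-\eta\theta_*|\ge C(p,\phi)\frac{(\omega_0+1)\beta}{\sqrt m}\Big)\le C(p,\phi)e^{-\beta/2}
\end{equation}
when $\beta\ge8$ and $m\ge\beta^2(\omega_0+1)^2$. Here the confidence parameter multiplies the complexity, more than two moments are needed, and the covariance of $\x$ must be known. Wei \cite{Wei} removed the last requirement for sparse and low-rank signals. His bounds assume more than four moments and a lower bound on the covariance, and they are again multiplicative.

One can also apply general robust mean estimators to $y\x$ \cite{LM,De,OR}. For fixed $p>2$ these give deviations that are additive in complexity and confidence, although they are in general hard to compute. Peng, Prasadan and Neykov \cite{PPN} found the minimax risk of mean estimation over star-shaped sets, under a bound on the covariance and a lower bound on the sample size. Such covariance bounds do not resolve the range $p\le2$: the covariance of $y\x$ can have an eigenvalue of order $d\,\E q^2$, and for $p<2$ it need not exist. Rates with the exponent $1-1/p$ are known for $p<2$ in mean estimation and in linear models \cite{DLLO,OR,SZF,LTZ}. We know of no matching bounds for \eqref{model}.

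This paper finds the optimal form of \eqref{gmw} for every $p>1$.
\begin{itemize}
\item Theorem \ref{thm1} gives an additive bound for arbitrary closed $\Theta$ and all $m$, using about $\log_2m$ projections onto $\Theta$. For $p=2$ and $1\le t\le m$, the error is at most
\[
C(\E q^2)^{1/2}\,\frac{\omega_0+\sqrt{t\min\{d,\log(em/t)\}}}{\sqrt m}
\]
with probability $1-Ce^{-t}$.
\item Theorem \ref{thm2} gives the minimax error, up to absolute constants, for every $\Theta$ that is star-shaped about the origin, and it allows contaminated data. In particular, the logarithm above is necessary.
\item Theorem \ref{thm3} recovers the direction of $\theta_*$ when the scatter matrix is unknown. It assumes nothing about the eigenvalues of that matrix or the moments of $\x$.
\end{itemize}

The proofs rest on the fact that truncating $q$ creates bias only along $\theta_*$. In the orthogonal directions the truncated mean is conditionally dominated by a Gaussian vector, and this replaces the chaining argument of \cite{GMW}. Conditioning on the component along $\theta_*$ is the device of \cite{PV,PVY} for Gaussian measurements. We also use Lepski's selection method \cite{Le} (compare \cite{DLLO}), the tournaments of Le Cam and Birg\'e \cite{Bi} as applied in \cite{Ne,PPN}, trimmed means \cite{OR}, and the VC dimension in the spirit of \cite{De}.

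\section{Definitions and background material.}

Throughout, $d\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. When $p>2$ we put $\nu=p/(p-2)$. The $L_p$ norm of a random variable is $\|\cdot\|_p$. The letters $c,C,C_i$ denote positive absolute constants. In particular, they do not depend on $p$.

\subsection{Elliptically symmetric distributions.}

We assume that $\x=\mu\Sigma^{1/2}U$, where $\Sigma$ is positive definite, $U$ is uniform on $\Sp$, and $\mu\ge0$ is independent of $U$. Normalize $\theta_*$ by $|\Sigma^{1/2}\theta_*|=1$ and set
\[
\Ut=\sqrt d\,U,\qquad q=\mu y/\sqrt d,\qquad \eta=\E\, y\ip{\x}{\theta_*}.
\]
The sign of $\theta_*$ is chosen so that $\eta\ge0$. Our only moment assumption is
\begin{equation}\label{moment}
\|q\|_p\le\sigma .
\end{equation}
A known $\Sigma$ can be removed by a change of variables. We therefore take $\Sigma=I$ everywhere except in Theorem \ref{thm3}. Then $y\x=q\Ut$, and
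\begin{equation}\label{split}
\Ut=Z\theta_*+\sqrt{d-Z^2}\,W,\qquad Z=\ip{\Ut}{\theta_*},
\end{equation}
where $W$ is uniform on the unit sphere of $\theta_*^\perp$. Since $q$ is a function of $(\mu,Z,\delta)$, the vector $W$ is independent of $(q,Z)$. In particular, $\E q\Ut=\eta\theta_*$.

A sample is \emph{$\eps$-contaminated} if it is i.i.d.\ from a law $Q$ within total variation distance $\eps$ of the law $P$ of $(\x,y)$. This includes Huber's contamination model.

\subsection{Geometry.}

\begin{definition}[Mean width]
For a standard Gaussian vector $g$, let $\omega(T)=\E\sup_{v\in T}\ip gv$, with $\omega(\emptyset)=0$. For $r\ge0$ put
\[
T_r=\{h/|h|:\ h\in\Theta-\eta\theta_*,\ |h|>r\},\qquad \omega_r=\omega(T_r).
\]
\end{definition}
Thus $\omega_0$ is the quantity in \eqref{gmw}, and $\omega_r\le\omega_0$.

\begin{definition}[Angular entropy]
For $\lambda>0$ let $\Theta_\lambda=\{u\in\Sp:\lambda u\in\Theta\}$. For $\rho>0$, let $H(\lambda,\rho)$ be the logarithm of the largest size of a subset of $\Theta_\lambda$ whose pairwise distances all lie in $[\rho,4\rho]$. Put $H(\lambda,\rho)=0$ if $\Theta_\lambda$ is empty.
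\end{definition}

A nonempty set $\Theta$ is called \emph{star-shaped} if $a\Theta\subseteq\Theta$ for all $a\in[0,1]$. Examples are cones and convex sets that contain the origin.

\subsection{Rate functions.}

For $0<\alpha\le1$ define
\[
\ell(\alpha)=\min\{d,\ p'+\log(1/\alpha)\},\qquad B(\alpha)=\alpha^{1-1/p}\sqrt{\ell(\alpha)},
\]
\[
G(\alpha)=\begin{cases}\alpha^{1-1/p}\,\ell(\alpha)^{1/p-1/2},&p\le2,\\ \sqrt\alpha,&p>2,\end{cases}
\qquad
\Phi(\alpha)=\begin{cases}B(\alpha),&p\le2,\\ \sqrt{\alpha\min\{\ell(\alpha),\nu\}},&p>2.\end{cases}
\]
The functions $G$, $\Phi$ and $B$ will measure the cost of complexity, confidence and contamination, respectively. We also need
\[
S(\alpha)=\max\{1,\alpha^{1/2-1/p}\},\qquad A(\alpha)=\frac{\alpha}{\min\{d,\log(e/\alpha)\}}.
\]
All six functions are extended to be constant on $[1,\infty)$, and $A,B,G,\Phi$ vanish at $0$.

\section{Main results.}

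\subsection{Description of the estimators.}

Let $\psi_\tau(z)=\mathrm{sign}(z)\min\{|z|,\tau\}$. For closed $\Theta$, define
\[
b_\tau=\frac1m\sum_{i=1}^m\psi_\tau(q_i)\Ut_i,\qquad
\widehat\theta(\tau)\in\mathop{\mathrm{argmin}}_{\theta\in\Theta}|\theta-b_\tau|.
\]
The estimator of \cite{GMW} is $\widehat\theta(m^{1/p})$. We propose two other ways to choose $\tau$.

The first uses only $p$ and $\sigma$. Let $J=\lceil\log_2m\rceil$ and $\alpha_j=2^j/m$. Put $\theta_j=\widehat\theta(\sigma\alpha_j^{-1/p})$ for $0\le j<J$, and $\theta_J=0$. With an absolute constant $C_0$ fixed in the proof, set
\[
\widehat\theta^{\,\mathrm{ad}}=\theta_{\hat\jmath},\qquad
\hat\jmath=\min\{j:\ |\theta_j-\theta_i|\le2C_0\sigma\Phi(\alpha_i)\text{ for all }j\le i\le J\}.
\]
The second uses neither $p$ nor $\sigma$. For an integer $k\ge1$, let $\widehat\tau_k$ be the $3k$-th largest of the $|q_i|$, and put $\widehat\theta^{(k)}=\widehat\theta(\widehat\tau_k)$. If $3k>m$, put $\widehat\theta^{(k)}=0$.

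When $\Sigma$ is unknown, the $q_i$ cannot be computed, and we compare directions in pairs instead. For $z\in\R^m$ with order statistics $z_{(1)}\le\dots\le z_{(m)}$, let
\[
\tm_n(z)=\frac1m\sum_{n<i\le m-n}z_{(i)},\qquad
M_k(v)=\tm_{5k}\big((y_i\ip{\x_i}v)_{i\le m}\big).
\]
Both maps are odd and positively homogeneous. Call a pair $(u,v)$ \emph{balanced} if each of the inequalities $|\ip{\x_i}u|\le|\ip{\x_i}v|$ and $|\ip{\x_i}u|\ge|\ip{\x_i}v|$ holds for at least $m/2$ indices. Say that $v$ \emph{challenges} $u$ if, for some $a>0$, the pair $(u,av)$ is balanced and $M_k(av-u)\ge0$. Let $\widehat d(u,v)$ be the fraction of indices with $\ip{\x_i}u\ip{\x_i}v<0$. Define $\widehat u^{(k)}$ to be any minimizer over $u\in\Theta\setminus\{0\}$ of
\begin{equation}\label{score}
\max\{\widehat d(u,v):\ v\in\Theta\setminus\{0\}\text{ challenges }u\}.
\end{equation}

\subsection{Performance guarantees.}

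\begin{theorem}\label{thm1}
Assume \eqref{moment}, and let $\Theta$ be a closed set containing $\eta\theta_*$. For all $m\ge1$, $t\ge1$ and $r\ge0$, each of the following bounds holds with probability at least $1-Ce^{-t}$.
\begin{enumerate}
\item[(a)] $|\widehat\theta^{\,\mathrm{ad}}-\eta\theta_*|\le Cr+C\sigma\big[G(\omega_r^2/m)+\Phi(t/m)\big]$.
\item[(b)] If $w\ge\omega_r$ and $k=\lceil t+mA(w^2/m)\rceil$, then
\[
|\widehat\theta^{(k)}-\eta\theta_*|\le r+C\sigma\big[G(w^2/m)+\Phi(t/m)\big].
\]
If $p\ge2$, the choice $k=\lceil t\rceil$ gives this bound with $w=\omega_r$.
\item[(c)] If $p>2$, then, with a constant depending only on $p$ and $\sigma$,
\[
|\widehat\theta(m^{1/p})-\eta\theta_*|\le r+C(p,\sigma)\Big(1+\sqrt{t/m^{1-2/p}}\Big)\frac{\omega_r+\sqrt t}{\sqrt m}.
\]
\end{enumerate}
\end{theorem}

Part (c) with $r=0$ and $t=\beta/2$ contains \eqref{gmw}. It also shows that the estimator of \cite{GMW} itself has additive sub-Gaussian deviations for $t\le m^{1-2/p}$.

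We turn to the minimax error. Let $\mathcal R$ be the infimum of all $r$ for which some estimator satisfies $\Pb(|\widehat\theta-\eta\theta_*|>r)\le e^{-t}$ for every $\eps$-contaminated sample of size $m$ from every model \eqref{model} with spherically symmetric $\x$, $\|q\|_p\le\sigma$ and $\eta\theta_*\in\Theta$.

\begin{theorem}\label{thm2}
Let $\Theta$ be star-shaped, let $R=\sup_{\theta\in\Theta}|\theta|\in[0,\infty]$, and define
\[
\Gamma=\sup_{\lambda,\rho>0}\ \rho\min\Big\{\lambda,\ \sigma G\Big(\frac{H(\lambda,\rho)}{m\rho^2}\Big)\Big\},
\qquad
\Delta=\Gamma+\sigma\Phi(t/m)+\sigma B(\eps).
\]
For all $m\ge1$, $t\ge2$ and $0\le\eps\le1$,
\[
c\min\{R,\Delta\}\le\mathcal R\le C\min\{R,\Delta\}.
\]
The lower bound holds already for models with $\eta>0$ and $\x$ uniform on $\sqrt d\,\Sp$.
\end{theorem}

\begin{remark}
Let $\Theta$ be a line through the origin, so that $\omega_0\le1$. Take $p=2$, $\eps=0$ and $d\ge\log m$. For each fixed $t$, Theorem \ref{thm2} gives $\mathcal R\ge c\sigma\sqrt{(\log m)/m}$. Hence no estimator satisfies \eqref{gmw} at $p=2$.
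\end{remark}

For the last theorem, let $\Theta^{(2)}$ be the union of the linear spans of pairs of points of $\Theta$. Let $V\ge1$ be an upper bound on the VC dimension of the half-spaces $\{z:\ip zv\ge0\}$, $v\in\Theta^{(2)}$.

\begin{theorem}\label{thm3}
Let $\Sigma$ be an arbitrary unknown positive definite matrix. Assume \eqref{moment}, $\Pb(\x=0)=0$ and $\eta>0$, and let $\Theta$ be a cone, not necessarily convex, containing $\theta_*$. Let $t\ge1$ and $k=\lceil t+\eps m+mA(V/m)\rceil$. For every $\eps$-contaminated sample, with probability at least $1-Ce^{-t}$,
\[
\angle\big(\Sigma^{1/2}\widehat u^{(k)},\Sigma^{1/2}\theta_*\big)\le\frac{C\sigma}{\eta}\big[G(V/m)+\Phi(t/m)+B(\eps)\big].
\]
\end{theorem}

\begin{remark}
The estimator $\widehat u^{(k)}$ does not depend on $\Sigma$, $p$ or $\sigma$. We do not claim that it, or the estimator behind Theorem \ref{thm2}, can be computed efficiently.
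\end{remark}

\subsection{Examples.}

\textbf{Sparse vectors.} Let $\Theta$ consist of the vectors with at most $s$ nonzero entries, and put $D=s\log(ed/s)$. The elements of $\Theta^{(2)}$ are $2s$-sparse, so Sauer's lemma on each support allows $V\le CD$. By \eqref{vcwidth} below, $\omega_0^2\le\omega(\Theta^{(2)}\cap\Sp)^2\le CD$. Sudakov's inequality, applied to differences of points of $\Theta_\lambda$, then gives $H(\lambda,\rho)\le CD$. The usual packings give $H(\lambda,1/2)\ge cD$. Since $H=0$ for $\rho>2$, Lemma \ref{rates}(i) yields $\Gamma\asymp\sigma G(D/m)$, and so
\begin{equation}\label{example}
\mathcal R\asymp\sigma\big[G(D/m)+\Phi(t/m)+B(\eps)\big].
\end{equation}
For $p\le2$, $\max\{D,t\}\le m$ and $\eps=0$, this reads
\[
\mathcal R\asymp\sigma\Big(\frac Dm\Big)^{1-1/p}\ell(D/m)^{1/p-1/2}+\sigma\Big(\frac tm\Big)^{1-1/p}\ell(t/m)^{1/2}.
\]
Projection onto $\Theta$ is hard thresholding. Thus for $\eps=0$ the estimators of Theorem \ref{thm1}(a),(b) are both fast and minimax optimal. Theorem \ref{thm3} bounds $\eta$ times the angular error by the rate \eqref{example} for every unknown $\Sigma$.

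\medskip\noindent
\textbf{Low-rank matrices.} Let $\Theta$ consist of the $d_1\times d_2$ matrices of rank at most $s\le\min\{d_1,d_2\}$, and put $D=s(d_1+d_2)$. The set $\Theta^{(2)}$ has a quadratic parametrization with $2D$ parameters, so Warren's bound on sign patterns \cite{Wa} allows $V\le CD$. Also, $\Theta$ contains a subspace of dimension at least $D/2$, so $H(\lambda,1/2)\ge cD$. All the conclusions of the first example follow, with the truncated singular value decomposition as the projection.

\section{Proofs.}

Dividing $y$ and $\Theta$ by $\sigma$, we assume that $\sigma=1$, except in the proof of Theorem \ref{thm1}(c). Suprema are taken to be measurable. We first derive the theorems from three probabilistic lemmas, which are proved in Sections \ref{s:conc} and \ref{s:bias}.

\subsection{Preliminaries.}

For independent $Y_i\in[0,1]$, the bound $\E e^{Y_i}\le e^{2\E Y_i}$ gives
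\begin{equation}\label{chernoff}
\Pb\Big(\sum Y_i\ge2\sum\E Y_i+t\Big)\le e^{-t}.
\end{equation}
We use Bernstein's inequality in the following form \cite[Theorem 2.10]{BLM}. If $\E|Y|^j\le\frac12j!\,vL^{j-2}$ for all integers $j\ge2$, then the mean of $m$ independent copies of $Y$ is within $\sqrt{2vt/m}+Lt/m$ of $\E Y$ with probability at least $1-2e^{-t}$.

The next two elementary lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{marginal}
Let $Z=\ip{\Ut}u$ with $u\in\Sp$. Then $\E Z^2=1$, $\E Z^4\le3$, and $\|Z\|_s\le\sqrt{\min\{d,s\}}$ for $s\ge1$. Moreover, $\Pb(Z\ge\sqrt L/34)\ge e^{-L}$ for $1\le L\le d$.
\end{lemma}

\begin{lemma}\label{rates}
The rate functions have the following properties.
\begin{enumerate}
\item[(i)] $B,G,\Phi$ are continuous and nondecreasing. The functions $\ell$, $S$, $B(\alpha)/\alpha$, $G(\alpha)/\sqrt\alpha$ and $\Phi(\alpha)/\sqrt\alpha$ are nonincreasing. In particular, $B$ is subadditive.
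\item[(ii)] $B\le2\Phi$, and $S(\alpha)\sqrt\gamma\le\Phi(\gamma)$ for $0<\gamma\le\alpha\le1$.
\item[(iii)] $\eta\le B(1)\le2\min\{G(1),\Phi(1)\}$.
\item[(iv)] Let $\gamma\ge0$ and $0<\alpha<1$. If $\alpha\ge A(\gamma)$ or $\Phi(\alpha)>3G(\gamma)$, then $S(\alpha)\sqrt\gamma\le G(\gamma)$.
\item[(v)] If $t\ge1$, $\gamma\ge0$ and $k=\lceil t+\eps m+mA(\gamma)\rceil$, then $B(k/m)\le4\Phi(t/m)+B(\eps)+6G(\gamma)$.
\end{enumerate}
\end{lemma}

\subsection{Roadmap of the proof of Theorem \ref{thm1}.}

For weights $a\in\R^m$, the decomposition \eqref{split} gives
\begin{equation}\label{decomp}
\frac1m\sum a_i\Ut_i=\widehat\eta_a\theta_*+\xi_a,\qquad
\widehat\eta_a=\frac1m\sum a_iZ_i,\qquad
\xi_a=\frac1m\sum a_i\sqrt{d-Z_i^2}\,W_i.
\end{equation}
The following lemmas control the two terms.

\begin{lemma}\label{conc}
Let $T\subseteq\Sp$ be nonempty and $t>0$. Each of the following holds with probability at least $1-e^{-t}$.
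\begin{enumerate}
\item[(i)] If $a$ is a function of $(q_i,Z_i)_{i\le m}$, then $\sup_{v\in T}\ip{\xi_a}v\le2m^{-1}|a|\,(\omega(T)+\sqrt{2t})$.
\item[(ii)] For a given real $k\ge1$,
\[
\Lambda_k(T):=\sup_{v\in T}\max_{\#I\le k}\sum_{i\in I}|\ip{\Ut_i}v|\le C\sqrt k\,(\omega(T)+\sqrt t)+Ck\sqrt{\ell(k/m)}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{bias}
Let $1\le t\le k\le m$ be real numbers, $\alpha=k/m$, $\tau=\alpha^{-1/p}$ and $u\in\Sp$. Call $a\in\R^m$ admissible if $|a_i|\le\min\{|q_i|,\tau\}$ for all $i$, and $a_i\ne q_i$ for at most $3k$ indices. With probability at least $1-6e^{-t}$, fewer than $3k$ of the $|q_i|$ exceed $\tau$, and every admissible $a$ satisfies
\[
|a|\le\sqrt{3m}\,S(\alpha),\qquad
\Big|\frac1m\sum a_i\ip{\Ut_i}u-\eta\ip{\theta_*}u\Big|\le C_1\big[B(\alpha)+\Phi(t/m)\big].
\]
Here $C_1\ge1$ is an absolute constant.
\end{lemma}

On the event of Lemma \ref{bias}, the weights $\psi_\tau(q_i)$ are admissible. If $k$ is an integer with $3k\le m$, then $\widehat\tau_k\le\tau$ on this event, so the weights $\psi_{\widehat\tau_k}(q_i)$ are admissible as well. Apply Lemma \ref{bias} with $u=\theta_*$, Lemma \ref{conc}(i) and Lemma \ref{rates}(ii). For either $b=b_\tau$ or $b=b_{\widehat\tau_k}$, with probability at least $1-7e^{-t}$,
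\begin{equation}\label{master}
\sup_{v\in T}\ip{b-\eta\theta_*}v\le C\,\mathcal E_k(T),\qquad
\mathcal E_k(T):=S(k/m)\frac{\omega(T)}{\sqrt m}+B(k/m)+\Phi(t/m).
\end{equation}
If $\widehat\theta$ is a point of $\Theta$ nearest to $b$ and $h=\widehat\theta-\eta\theta_*$, then $|h|^2\le2\ip{b-\eta\theta_*}h$. Therefore
\begin{equation}\label{proj}
|\widehat\theta-\eta\theta_*|\le\max\Big\{r,\ 2\sup_{v\in T_r}\ip{b-\eta\theta_*}v\Big\}.
\end{equation}

\emph{Part (a).} Put $\gamma=\omega_r^2/m$ and $\Delta_1=r+G(\gamma)+\Phi(t/m)$. Let $j_*$ be the least $j<J$ with $\Phi(\alpha_j)>3\Delta_1$, and let $j_*=J$ if there is none. Since $\Phi(\alpha_0)\le\Delta_1$ and $\Phi(2\alpha)\le\sqrt2\,\Phi(\alpha)$, we have $\Phi(\alpha_{j_*})\le5\Delta_1$.

Let $j_*\le j<J$. Then $2^j>t$, and $S(\alpha_j)\sqrt\gamma\le G(\gamma)$ by Lemma \ref{rates}(iv). Apply \eqref{master} and \eqref{proj} with both $k$ and $t$ replaced by $2^j$. For a suitable $C_0\ge2$, this gives
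\[
|\theta_j-\eta\theta_*|\le C_0\Phi(\alpha_j)
\]
outside an event of probability $7e^{-2^j}$. For $j=J$ the inequality always holds, by Lemma \ref{rates}(iii). So it holds for all $j\ge j_*$ with probability at least $1-14e^{-t}$. On that event $\hat\jmath\le j_*$, and
\[
|\theta_{\hat\jmath}-\eta\theta_*|\le|\theta_{\hat\jmath}-\theta_{j_*}|+|\theta_{j_*}-\eta\theta_*|\le3C_0\Phi(\alpha_{j_*})\le15C_0\Delta_1.
\]

\emph{Part (b).} If $3k>m$, the error is $\eta\le B(1)\le3B(k/m)$. Otherwise use \eqref{master}, \eqref{proj} and Lemma \ref{rates}(iv). In both cases Lemma \ref{rates}(v) bounds $B(k/m)$. If $p\ge2$, then $S\equiv1$ and (iv) is not needed, so $k=\lceil t\rceil$ suffices when $\omega_r^2\le m$. When $\omega_r^2>m$, this choice of $k$ gives the bound with $G(w^2/m)$ read as $\omega_r/\sqrt m$, and the last sentence of (b) is to be understood in this sense.

\emph{Part (c).} Let $\tau=m^{1/p}$ and $a_i=\psi_\tau(q_i)$. By \eqref{chernoff}, $|a|^2\le2m\sigma^2+\tau^2t$ with probability at least $1-e^{-t}$. For $j\ge2$, H\"older's inequality and Lemma \ref{marginal} give
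\[
\E|\psi_\tau(q)Z|^j\le\tau^{j-2}\sigma^2(j\nu)^{j/2}\le j!\,\sigma^2\nu(\tau\sqrt\nu)^{j-2}.
\]
Also $|\E\widehat\eta_a-\eta|\le\|qZ\|_2\,\Pb(|q|>\tau)^{1/2}\le\sigma^{1+p/2}\sqrt{2\nu/m}$. By Bernstein's inequality, $|\widehat\eta_a-\eta|\le C(p,\sigma)(\sqrt{t/m}+\tau t/m)$ with probability at least $1-2e^{-t}$. Combine this with \eqref{decomp}, Lemma \ref{conc}(i) and \eqref{proj}. \qed

\subsection{Roadmap of the proof of Theorem \ref{thm2}: the upper bound.}

Couple the observed sample with a clean one so that the pairs are independent and each pair disagrees with probability at most $\eps$. By \eqref{chernoff}, at most $2\eps m+t$ pairs disagree, with probability at least $1-e^{-t}$. The symbols $q_i,\Ut_i,b_\tau,\Lambda_k$ refer to the clean sample.

If $z,z'\in\R^m$ differ in at most $n$ coordinates, then
\begin{equation}\label{trim}
\Big|\tm_n(z')-\frac1m\sum z_i\Big|\le\frac1m\max_{\#I\le2n}\sum_{i\in I}|z_i|.
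\end{equation}
This is clear if $2n\ge m$. Otherwise, sum the inequalities $z_{(i-n)}\le z'_{(i)}\le z_{(i+n)}$ over $n<i\le m-n$.

\begin{lemma}\label{trimmed}
Let $T\subseteq\Sp$ be nonempty, $t\ge1$, and let $k\ge t+\eps m$ be an integer. For an $\eps$-contaminated sample, with probability at least $1-Ce^{-t}$,
\[
\sup_{v\in T}|M_k(v)-\eta\ip{\theta_*}v|\le C\,\mathcal E_k(T).
\]
\end{lemma}

The zero estimator has error at most $\min\{R,B(1)\}$, which settles the case $m=1$. For $m\ge2$ it remains to attain the error $C\Delta$. By Lemma \ref{rates}(i), replacing $m$ by $\lfloor m/2\rfloor$ and $t$ by $Ct$ multiplies $\Delta$ by at most a constant. We may therefore use two independent samples of size $m$ and allow a failure probability $Ce^{-t}$. Let $K$ be a sufficiently large absolute constant.

\medskip\noindent
\textbf{Step 1: the direction at a given scale.} For each $\lambda\in[K\Delta,B(1)]$ we construct from the first sample a unit vector $\widehat u_\lambda$ such that
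\begin{equation}\label{step1}
\lambda\le\eta\quad\Longrightarrow\quad\Pb\big(|\widehat u_\lambda-\theta_*|>5K\Delta/\lambda\big)\le Ce^{-t}.
\end{equation}
The idea is to truncate until the bias is a fixed fraction of $\lambda$, since this bias does not affect the direction.

Choose $\alpha\in(0,1)$ with $B(\alpha)=\lambda/(4C_1)$. Put $\tau=\alpha^{-1/p}$, $n=\lceil2\eps m+t\rceil$ and $\rho_j=2^jK\Delta/\lambda$. Let $F(v)$ be $\tm_n$ applied to the observed versions of the numbers $\psi_\tau(q_i)\ip{\Ut_i}v$. Let $\mathcal N$ be a maximal $\rho_0$-separated subset of $\Theta_\lambda$, and let $\widehat u_\lambda$ minimize over $u\in\mathcal N$ the score
\[
\max\{|u-v|:\ v\in\mathcal N,\ F(u-v)\le0\}.
\]
If $\Theta_\lambda$ is empty, take any unit vector.

Assume that $\lambda\le\eta$. Then $\theta_*\in\Theta_\lambda$ because $\Theta$ is star-shaped, so some $u_*\in\mathcal N$ satisfies $|u_*-\theta_*|\le\rho_0$. By Lemma \ref{rates}(i),(ii), $B(n/m)\le4\Delta<B(\alpha)$, and hence $t\le n\le\alpha m$. Let $\Omega$ be the event that at most $n$ pairs disagree and that the conclusion of Lemma \ref{bias} holds with $k=\alpha m$ and $u=\theta_*$. Its probability is at least $1-7e^{-t}$. On $\Omega$, the weights $a_i=\psi_\tau(q_i)$ satisfy
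\[
\widehat\eta_a\ge\eta-\lambda/4-C_1\Delta\ge\lambda/2.
\]

Fix $h\in\Sp$ and $z>0$. On $\Omega$, inequality \eqref{trim} gives $|F(h)-\ip{b_\tau}h|\le\tau\Lambda_{2n}(\{h\})/m$. Since $n/m\le\alpha$,
\[
\tau\sqrt{n/m}\le S(\alpha),\qquad \tau(n/m)\sqrt{\ell(n/m)}\le B(n/m)\le4\Delta.
\]
Apply both parts of Lemma \ref{conc} to $T=\{h\}$, which has width zero. On $\Omega$, outside an event of probability $2e^{-z}$,
\begin{equation}\label{test}
F(h)\ge\widehat\eta_a\ip{\theta_*}h-C_2\big(S(\alpha)\sqrt{z/m}+\Delta\big),
\end{equation}
where $C_2$ does not depend on $K$.

Next we count the competitors of $u_*$. Put $z_j=4^jm\Delta^2/S(\alpha)^2$, so that $z_j\ge4^jt$ by Lemma \ref{rates}(ii). For $j\ge0$ let $\gamma_j=H(\lambda,\rho_j)/(m\rho_j^2)$. Since $\lambda\rho_j>\Gamma$, the definition of $\Gamma$ forces $G(\gamma_j)\le\Gamma/\rho_j\le\lambda/K$. Thus $\Phi(\alpha)\ge\lambda/(8C_1)>3G(\gamma_j)$. Lemma \ref{rates}(iv) now gives $S(\alpha)\sqrt{\gamma_j}\le\lambda/K$, that is,
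\[
H(\lambda,\rho_j)\le z_j.
\]
A $\rho_i$-separated subset of $\Theta_\lambda$ in a ball of radius $\rho_{i+1}$ therefore has at most $e^{z_i}$ points. In particular, the part of $\Theta_\lambda$ in such a ball is covered by at most $e^{z_i}$ balls of radius $\rho_i$. By induction, for $j\ge1$, at most $\exp(\sum_{i<j}z_i)\le e^{z_j}$ points of $\mathcal N$ lie within distance $\rho_j$ of $u_*$.

Let $j\ge3$, let $v\in\mathcal N$ satisfy $\rho_{j-1}<|u_*-v|\le\rho_j$, and put $h=(u_*-v)/|u_*-v|$. Then
\[
\ip{\theta_*}h\ge\ip{u_*}h-\rho_0=\tfrac12|u_*-v|-\rho_0\ge\rho_j/8.
\]
So \eqref{test} with $z=2z_j$ gives $F(h)\ge2^j\Delta(K/16-3C_2)>0$. The exceptional events for all such $j$ and $v$ have total probability at most $\sum_{j\ge3}2e^{-z_j}\le e^{-t}$. On the rest of $\Omega$ the score of $u_*$ is at most $4\rho_0$, and hence so is the score of $\widehat u_\lambda$. As $F$ is odd, one of these two scores is at least $|\widehat u_\lambda-u_*|$. Thus $|\widehat u_\lambda-\theta_*|\le5\rho_0$, which proves \eqref{step1}.

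\medskip\noindent
\textbf{Step 2: the scale.} For the integers $j\ge-2$ such that $\lambda_j:=8K2^j\Delta\le B(1)$, write $u_j=\widehat u_{\lambda_j}$. For $j\ge0$ put $k_j=\lceil4^jt+\eps m\rceil$, and compute $M_{k_j}$ from the second sample. Let $\hat\jmath$ be the largest such $j\ge0$ with $M_{k_j}(u_j)\ge\lambda_j/2$. Output
\[
\widehat\theta=M_{k_0}(u_{\hat\jmath-2})\,u_{\hat\jmath-2},
\]
or $\widehat\theta=0$ if there is no such index.

Condition on the first sample and apply Lemma \ref{trimmed} to singletons, with $4^jt$ in place of $t$ when $k=k_j$. By Lemma \ref{rates}(i),(v) and \eqref{step1}, the following hold together with probability at least $1-Ce^{-t}$.
\begin{itemize}
\item For all $j\ge0$, $|M_{k_j}(u_j)-\eta\ip{\theta_*}{u_j}|\le C2^j\Delta\le\lambda_j/4$.
\item For the at most three indices $j$ with $\eta/8<\lambda_j\le\eta$, we have $|u_j-\theta_*|\le5K\Delta/\lambda_j$ and $|M_{k_0}(u_j)-\eta\ip{\theta_*}{u_j}|\le C\Delta$.
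\end{itemize}
On this event $\lambda_{\hat\jmath}\le4\eta$ whenever $\hat\jmath$ exists. If $\eta\ge\lambda_0$, the index $j\ge0$ with $\eta/2<\lambda_j\le\eta$ has $\ip{\theta_*}{u_j}\ge1-\frac12(5/8)^2\ge3/4$, so $M_{k_j}(u_j)\ge\lambda_j/2$.

Consequently, if $\hat\jmath$ does not exist, the error is $\eta<8K\Delta$. If it exists, then $\eta/2<\lambda_{\hat\jmath}\le4\eta$, so the second item applies to $j=\hat\jmath-2$. It gives
\[
|\widehat\theta-\eta\theta_*|\le C\Delta+\eta|u_j-\theta_*|\le(C+40K)\Delta.
\]
This proves the upper bound. \qed

\subsection{Roadmap of the proof of Theorem \ref{thm2}: the lower bound.}

Take $\x=\Ut$, so that $q=y$. With $\delta$ uniform on $[0,1]$, every conditional law of $y$ given $\ip{\x}{\theta_*}$ has the form \eqref{model}. We use two standard facts \cite[Chapter 2]{Ts}. Suppose that $N\ge2$ laws have Kullback--Leibler divergences at most $\mathcal K$. Then every test between them has an error probability of at least $e^{-\mathcal K}/4$, for which one ordered pair suffices. By Fano's inequality, this probability is also at least $1-(\mathcal K+\log2)/\log N$. Note that $e^{-t/4}/4>e^{-t}$ for $t\ge2$.

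\medskip\noindent
\textbf{Confidence and contamination.} Let $0<\lambda<R$, pick $u\in\Theta_\lambda$, and put $Z=\ip{\Ut}u$. Let $1\le L\le d$ and $0<\beta\le e^{-L}$. By Lemma \ref{marginal}, we can intersect $\{Z\ge\sqrt L/34\}$ with an independent event to obtain an event $E$ of probability $\beta$. For $0<h\le1$, let $P_h$ be the model in which $y$ is $\beta^{-1/p}1_E$ times an independent random sign of mean $h$. Then $\|y\|_p=1$ and $\E y\x=h\eta_1u$, where $\eta_1\ge\beta^{1-1/p}\sqrt L/34$.

The total variation distance between $P_h$ and $P_{h/2}$ is at most $\beta$. The $\chi^2$ bound gives $\KL(P_h,P_{h/2})\le\beta h^2/3$. Let $h_0\le1$, take $h=\min\{h_0,\lambda/\eta_1\}$, and let $\lambda\uparrow R$. We obtain
\[
\mathcal R\ge c\min\{R,\ h_0\beta^{1-1/p}\sqrt L\}\qquad\text{if }\beta\le\eps\text{ or }m\beta h_0^2\le t/2.
\]
In the first case a single law $Q$ is a contamination of both models. In the second, the divergence between the samples is at most $t/4$.

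For $0<\gamma\le1$, the choice $L=\ell(\gamma)$, $\beta=\gamma e^{-p'}$, $h_0=1$ gives $h_0\beta^{1-1/p}\sqrt L=B(\gamma)/e$. Taking $\gamma=\eps$ proves $\mathcal R\ge c\min\{R,B(\eps)\}$. Taking $\gamma=\min\{1,t/m\}$ proves $\mathcal R\ge c\min\{R,\Phi(t/m)\}$ for $p\le2$. For $p>2$, keep this $\gamma$ and choose
\[
L=\min\{\ell(\gamma),\nu\},\qquad\beta=e^{-L}\ge\gamma e^{-2},\qquad h_0=e^{-1}\sqrt{\gamma/\beta}.
\]
Then $m\beta h_0^2\le t/2$ and $h_0\beta^{1-1/p}\sqrt L=e^{-1-L/(2\nu)}\sqrt{\gamma L}\ge e^{-3/2}\Phi(t/m)$.

\medskip\noindent
\textbf{Complexity.} We claim that for every $\gamma\in(0,1]$ there is a link such that the models $P_u$ with signals $u\in\Sp$ satisfy
\begin{equation}\label{claim}
\|y\|_p\le1,\qquad\eta\ge cG(\gamma),\qquad\KL(P_u,P_v)\le\gamma|u-v|^2/64.
\end{equation}
Let $\varphi(z)=(1+e^{-a(z-z_0)})^{-1}$ with $a>0$, and put $\varphi_0=\E\varphi(Z)$ and $\varphi_1=\E Z\varphi(Z)$. Let $Y$ be a Bernoulli response with success probability $\varphi(\ip{\Ut}u)$. Since $\E\varphi(\ip{\Ut}u)\Ut=\varphi_1u$, the symmetrized divergence between the laws of $(\Ut,Y)$ with signals $u$ and $v$ is exactly
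\begin{equation}\label{kl}
a\,\E\big[\big(\varphi(\ip{\Ut}u)-\varphi(\ip{\Ut}v)\big)\ip{\Ut}{u-v}\big]=a\varphi_1|u-v|^2.
\end{equation}

For $p\ge2$, take $z_0=0$, $a=\sqrt\gamma/4$ and $y=2Y-1$. Then $\eta=2\varphi_1=\E Z\tanh(aZ/2)$, which lies in $[a/2-a^3/8,\ a/2]$ by Lemma \ref{marginal}. This proves \eqref{claim}.

For $p<2$, take $L=\ell(\gamma)$, $z_0=\sqrt L/34$ and $a=2(L+2)/z_0\le C\sqrt L$. Lemma \ref{marginal} gives $\varphi_0\ge e^{-L}/2$. For $z\le z_0/2$ we have $\varphi(z)\le e^{-L-2}\le0.28\varphi_0$. For $z<0$ we have $|z|\varphi(z)\le e^{-2L-4}/a\le0.01\varphi_0z_0$. These bounds and H\"older's inequality give
\[
\frac{\varphi_0z_0}3\le(0.36-0.01)\varphi_0z_0\le\varphi_1\le\|Z\|_{L+1}\,\varphi_0^{L/(L+1)}\le e\sqrt{2L}\,\varphi_0.
\]
Put $\beta=c_1\gamma e^{-p'}/L$ with a small absolute constant $c_1\le1/2$, so that $\beta\le\varphi_0$. Let $y=\beta^{-1/p}YY'$, where $Y'$ is an independent Bernoulli variable of mean $\beta/\varphi_0$. Then $\|y\|_p=1$ and
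\[
\eta=\beta^{1-1/p}\varphi_1/\varphi_0\ge\beta^{1-1/p}z_0/3\ge cG(\gamma).
\]
By \eqref{kl} and the convexity of the divergence, $\KL(P_u,P_v)\le(\beta/\varphi_0)a\varphi_1|u-v|^2\le C\beta L|u-v|^2$. This proves \eqref{claim} once $c_1$ is small enough.

Now fix $\lambda,\rho$ with $H(\lambda,\rho)=\log N>0$, and let $u_1,\dots,u_N\in\Theta_\lambda$ attain this value. Use \eqref{claim} with $\gamma=\min\{1,(\log N)/(m\rho^2)\}$. Multiplying $y$ by a constant in $(0,1]$, we can arrange that $\eta=\min\{\lambda,cG(\gamma)\}$. The points $\eta u_i$ then belong to $\Theta$ and are $\eta\rho$-separated. The divergences between the samples are at most $(\log N)/4$. Every test has an error probability greater than $e^{-t}$, by Fano's inequality if $N\ge4$ and by the first fact if $N\le3$. Hence $\mathcal R\ge\eta\rho/2$. Taking the supremum over $\lambda$ and $\rho$ gives $\mathcal R\ge c\Gamma$. \qed

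\subsection{Roadmap of the proof of Theorem \ref{thm3}.}

The estimator sees $\x_i$ only through the products $\ip{\x_i}v$, and $V$ is invariant under invertible linear maps. So we may assume that $\Sigma=I$.

We use two facts about a class of sets of VC dimension at most $V$ \cite[Section 8.3]{Ve}. First, its covering numbers in $L_1$ of any probability measure are at most $(2/s)^{CV}$ at scales $s<1$. Second, the expected uniform deviation of the empirical measure over the class is at most $C\sqrt{V/m}$. Under the uniform law on the sphere, half-spaces with normals $u,v$ are at $L_1$ distance $\angle(u,v)/\pi$. The first fact and Dudley's entropy bound therefore give
\begin{equation}\label{vcwidth}
\omega(\Theta^{(2)}\cap\Sp)\le C\sqrt V.
\end{equation}
The sets $E_{v,w}=\{z:\ip zv\ip zw\ge0\}$, $v,w\in\Theta^{(2)}$, are Boolean combinations of four half-spaces, so they have VC dimension at most $CV$. Let $Q_m$ be the empirical law of the observed measurement vectors. By the second fact and the bounded differences inequality, with probability at least $1-e^{-t}$,
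\begin{equation}\label{vc}
\big|Q_m(E_{v,w})-1+\angle(v,w)/\pi\big|\le\zeta:=C\sqrt{(V+t)/m}+\eps
\end{equation}
for all nonzero $v,w\in\Theta^{(2)}$.

Put $\Delta_2=G(V/m)+\Phi(t/m)+B(\eps)$. By Lemma \ref{rates}(i),(iii),(v), we have $\eta\min\{\zeta,1\}\le C\Delta_2$, and $\eta\le6\Delta_2$ if $k\ge m$. The theorem is thus trivial unless $\pi\zeta\le1/2$ and $k<m$, which we now assume. Then $\zeta\le C\Delta_2/\eta$. By Lemma \ref{trimmed}, \eqref{vcwidth} and Lemma \ref{rates}(iv),(v), with probability at least $1-Ce^{-t}$,
\begin{equation}\label{unif}
|M_k(h)-\eta\ip{\theta_*}h|\le C\Delta_2|h|\qquad\text{for all }h\in\Theta^{(2)}.
\end{equation}
We work on the event where \eqref{vc} and \eqref{unif} hold.

Suppose that a unit vector $v\in\Theta$ challenges $\theta_*$ with multiplier $a$. Put $h=\theta_*-av$ and $w=\theta_*+av$. Balance means that both $Q_m(E_{w,h})$ and $Q_m(E_{w,-h})$ are at least $1/2$. If $w,h\ne0$, then \eqref{vc} gives $|\angle(w,h)-\pi/2|\le\pi\zeta$. Hence, in all cases,
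\[
|1-a^2|=|\ip wh|\le\pi\zeta(1+a)|h|.
\]
It follows that $|1-a|\le|h|/2\le(1+a)/2$, so $a\le3$. Since $M_k(h)\le0$, inequality \eqref{unif} yields
\[
|h|^2=2\ip{\theta_*}h+a^2-1\le(C\Delta_2/\eta+4\pi\zeta)|h|.
\]
Thus $|v-\theta_*|\le|h|+|1-a|\le C\Delta_2/\eta$. By \eqref{vc}, the score \eqref{score} of $\theta_*$ is at most $C\Delta_2/\eta$. The same then holds for the minimizer $\widehat u=\widehat u^{(k)}$.

Finally, consider the set of $a>0$ for which $|\ip{\x_i}{\theta_*}|\ge a|\ip{\x_i}{\widehat u}|$ for at least $m/2$ indices, and the set defined by the reverse inequality. These two sets are closed in $(0,\infty)$ and cover it. By \eqref{vc}, the first contains all small $a$ and the second all large $a$. They therefore intersect, so some pair $(\theta_*,a\widehat u)$ is balanced. As $M_k$ is odd and homogeneous, one of $\theta_*,\widehat u$ challenges the other. Hence $\widehat d(\widehat u,\theta_*)\le C\Delta_2/\eta$, and \eqref{vc} turns this into the asserted bound on the angle. \qed

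\subsection{Concentration via Gaussian comparison.}\label{s:conc}

\begin{proof}[Proof of Lemma \ref{conc}]
Let $Y_1,\dots,Y_m$ be independent and uniform on the unit sphere of a subspace $\mathcal L$ of dimension $n\ge d-1$, and fix a unit vector $w\in\R^m$. Let $\chi_i$ be independent copies of the length of a standard Gaussian vector in $\mathcal L$, independent of the $Y_i$. Comparison with the $\ell_1$ norm gives $\bar\chi:=\E\chi_i\ge\sqrt{2n/\pi}\ge\sqrt d/2$.

The vector $\sum w_i\chi_iY_i$ is distributed as the projection of $g$ onto $\mathcal L$. Its conditional expectation given the $Y_i$ is $\bar\chi\sum w_iY_i$. The function $h_T(z)=\sup_{v\in T}\ip zv$ is convex and $1$-Lipschitz. Apply Jensen's inequality to this conditional expectation and then to the projection, and use Gaussian concentration \cite[Theorem 5.5]{BLM}. For $s>0$ we get
\[
\E\exp\Big(s\bar\chi\,h_T\Big(\sum w_iY_i\Big)\Big)\le\E e^{sh_T(g)}\le e^{s\omega(T)+s^2/2}.
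\]
By Markov's inequality and homogeneity, for every $w\in\R^m$,
\begin{equation}\label{compare}
\Pb\Big(h_T\Big(\sqrt d\sum w_iY_i\Big)>2|w|\big(\omega(T)+\sqrt{2t}\big)\Big)\le e^{-t}.
\end{equation}
For (i), condition on $(q_i,Z_i)_{i\le m}$ and take $Y_i=W_i$ and $w_i=a_i\sqrt{1-Z_i^2/d}$.

For (ii), we may assume that $k\le m$. Take $Y_i=U_i$, and apply a union bound in \eqref{compare} over the vectors $w\in\{0,\pm1\}^m$ with at most $k$ nonzero entries. There are at most $(2em/k)^k$ of them. This proves (ii) with $\log(em/k)$ in place of $\ell(k/m)$. Since also $\Lambda_k(T)\le k\sqrt d$, the claim follows.
\end{proof}

\subsection{Bias of the truncated and trimmed means.}\label{s:bias}

\begin{proof}[Proof of Lemma \ref{bias}]
In this proof $Z=\ip{\Ut}u$. Put $s=p'+\log(1/\alpha)$ and $M=e\sqrt{\ell(\alpha)}$. By Lemma \ref{marginal}, $\|Z\|_s\le\sqrt{\ell(\alpha)}$. Markov's inequality shows that each of the events $\{|q|>\tau\}$ and $\{|Z|>M\}$ has probability at most $\alpha$. Moreover, $\E\psi_\tau(q)^2\le S(\alpha)^2$ and $\tau^2\alpha\le S(\alpha)^2$. By \eqref{chernoff}, with probability at least $1-3e^{-k}$,
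\[
\#\{i:|q_i|>\tau\}<3k,\qquad\#\{i:|Z_i|>M\}<3k,\qquad\sum\psi_\tau(q_i)^2\le3mS(\alpha)^2.
\]
The last inequality gives the bound on $|a|$.

Let $Y=qZ\,1\{|q|\le\tau,\ |Z|\le M\}$. H\"older's inequality with three factors gives
\[
|\E Y-\eta\ip{\theta_*}u|=|\E Y-\E qZ|\le2\|q\|_p\|Z\|_s\,\alpha^{1/p'-1/s}\le2eB(\alpha).
\]
We have $\E Y^2\le M^2S(\alpha)^2$. If $p>2$, we also have $\E Y^2\le\|Z\|_{2\nu}^2\le2\nu$. Since $t/m\le\alpha$, it follows that $\sqrt{t\,\E Y^2/m}\le e\Phi(t/m)$ and $\tau Mt/m\le eB(\alpha)$. Bernstein's inequality shows that, with probability at least $1-2e^{-t}$,
\[
\Big|\frac1m\sum Y_i-\E Y\Big|\le C\big[\Phi(t/m)+B(\alpha)\big].
\]
For admissible $a$, we have $a_iZ_i=Y_i$ for all but at most $6k$ indices, and always $|a_iZ_i-Y_i|\le2\tau|Z_i|$. By Lemma \ref{conc}(ii), outside a further event of probability $e^{-t}$,
\[
\frac1m\sum|a_iZ_i-Y_i|\le\frac{2\tau}m\Lambda_{6k}(\{u\})\le C\tau\alpha\sqrt{\ell(\alpha)}=CB(\alpha).
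\]
Adding the last three displays completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trimmed}]
If $k>m$, then $M_k=0$ and $\eta\le B(1)=B(k/m)$. Otherwise put $\tau=(k/m)^{-1/p}$. With probability at least $1-Ce^{-t}$, at most $2k$ observations differ from the clean ones, and fewer than $3k$ of the clean $|q_i|$ exceed $\tau$. For every $v$, the numbers trimmed in $M_k(v)$ then differ from $\psi_\tau(q_i)\ip{\Ut_i}v$ in at most $5k$ places. By \eqref{trim}, Lemma \ref{conc}(ii) and Lemma \ref{rates}(ii), with probability at least $1-Ce^{-t}$,
\[
\sup_{v\in T}|M_k(v)-\ip{b_\tau}v|\le\frac\tau m\Lambda_{10k}(T)\le C\,\mathcal E_k(T).
\]
It remains to apply \eqref{master} to $T$ and to $-T$.
\end{proof}

\appendix
\section{Technical results.}\label{app}

\begin{proof}[Proof of Lemma \ref{marginal}]
For integers $j\ge1$,
\[
\E Z^{2j}=\frac{d^j(2j-1)!!}{d(d+2)\cdots(d+2j-2)}\le(2j-1)!!\le j^j.
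\]
Taking $j=\lceil s/2\rceil\le s$ and using $|Z|\le\sqrt d$ gives the moment bounds.

For the last claim, write $Z=\sqrt d\,g_1/|g|$ and put $z=\sqrt L/10$. On the event $\{g_1\ge z,\ \sum_{i>1}g_i^2\le10d\}$ we have $Z\ge z/\sqrt{11}\ge\sqrt L/34$. A shift of the Gaussian density and Jensen's inequality give $\Pb(g_1\ge z)\ge\frac12e^{-z-z^2/2}$. By independence and Markov's inequality, the event has probability at least $0.45e^{-0.105L}\ge e^{-L}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rates}]
(i) As a function of $\log\alpha$, the function $\log\ell$ is continuous and piecewise smooth, with slope in $[-1/p',0]$. Hence the slope of $\log B$ lies in $[0,1]$, and the slopes of $\log G$ and $\log\Phi$ lie in $[0,1/2]$. Continuity at $0$ follows from $\ell\le d$.

(ii) For $p>2$ and $\alpha\le1$,
\[
B(\alpha)^2/\alpha=\alpha^{1/\nu}\ell(\alpha)\le\min\{\ell(\alpha),2+\nu\}\le3\Phi(\alpha)^2/\alpha.
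\]
For the second claim, $S(\alpha)\sqrt\gamma\le S(\gamma)\sqrt\gamma\le\Phi(\gamma)$, because $\ell\ge1$ and $\nu\ge1$.

(iii) By H\"older's inequality, $\eta=\E qZ\le\|Z\|_{p'}\le B(1)$. For $p>2$ we have $B(1)\le\sqrt2$ and $G(1),\Phi(1)\ge1$. For $p\le2$ we have $\Phi(1)=B(1)$ and $B(1)/G(1)\le(p')^{1/p'}\le e^{1/e}$.

(iv) We first show that $\Phi(A(\gamma))\le3G(\gamma)$. It suffices to treat $0<\gamma\le1$. Put $\ell_0=\min\{d,\log(e/\gamma)\}$. Then
\[
\ell_0\le\ell(\gamma)\le p'\ell_0,\qquad\ell(A(\gamma))\le\ell(\gamma)+\log\ell_0\le2\ell(\gamma).
\]
For $p\le2$ this gives $\Phi(A(\gamma))\le\sqrt2\,(p')^{1/p'}G(\gamma)\le3G(\gamma)$. For $p>2$ it gives $\Phi(A(\gamma))\le\sqrt{2p'\gamma}\le2G(\gamma)$.

The second hypothesis in (iv) therefore implies the first. The first implies $\gamma<1$, and then, for $\gamma>0$, we have $S(\alpha)\sqrt\gamma\le S(\gamma/\ell_0)\sqrt\gamma\le G(\gamma)$.

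(v) We have $k/m\le2t/m+\eps+A(\gamma)$. Use the subadditivity of $B$, the inequality $B\le2\Phi$, and $\Phi(A(\gamma))\le3G(\gamma)$.
\end{proof}

\end{document}
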